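\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[An elliptic proof of the gap theorem]{An elliptic proof of the gap theorem for small curvature concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C21; Secondary 53C24}


\begin{abstract}
In this work, we give a short elliptic proof of the gap theorem of Chan and Lee for manifolds with $\Ric\geq 0$, maximal volume growth and small $\|\Rm\|_{L^{n/2}}$. A contraction mapping perturbs the Levi-Civita connection to a flat one, and the isoperimetric inequality of $\R^n$ then forces the asymptotic volume ratio to be one. Neither the Ricci flow nor any limit space is used.
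\end{abstract}

\keywords{small curvature concentration, flat connection}

\maketitle

\section{Introduction}

A recurring question in Riemannian geometry is whether a manifold which is nearly flat in a scaling invariant sense has to be flat. This work concerns the case where flatness is measured by the curvature concentration $\|\Rm\|_{L^{n/2}}$ and the manifold is complete, with $\Ric\geq 0$ and positive asymptotic volume ratio
$$\AVR(g)=\lim_{r\to+\infty}\frac{\Vol_g\left(B_g(x_0,r)\right)}{\omega_nr^n}.$$
Here $\omega_n$ denotes the volume of the Euclidean unit ball.

When $n$ is odd, finite curvature concentration already implies flatness, by Cheeger's analysis of limit spaces \cite[Theorem 6.10]{Cheeger2003} and Colding's volume convergence \cite{Colding1997}. The Eguchi-Hanson metric shows that this fails for $n=4$. Chan and Lee \cite[Theorem 1.1]{ChanLee} proved that small concentration suffices for every $n\geq 4$. They start from the immortal Ricci flow which Chan, Huang and Lee \cite{ChanHuangLee} constructed without assuming bounded curvature, and their argument draws on local entropy, pseudolocality, Hamilton's compactness theorem and volume convergence. Martens \cite{Martens} shortened the concluding step by producing a flow with curvature $o(t^{-1})$, and found that the threshold for $\int_M|\Rm|^{n/2}$ can be taken linear in $\AVR(g)$. In both proofs, most of the work lies in constructing and controlling the flow; see \cite{LeeLee} for a more recent construction. Our purpose is to prove the theorem, with the threshold of Martens, from classical elliptic tools:

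\begin{thm}\label{thm:gap}
Each dimension $n\geq 4$ admits a constant $\e(n)>0$ with the following property. Let $v>0$ and let $(M^n,g)$ be a complete non-compact manifold satisfying
\begin{enumerate}
\item[(i)] $\Ric(g)\geq 0$;
\item[(ii)] $\AVR(g)\geq v$;
\item[(iii)] $\displaystyle\left(\int_M|\Rm|^{\frac n2}\dv\right)^{\frac2n}\leq\delta(n,v):=\left(\e(n)\,v\right)^{\frac2n}$.
\end{enumerate}
Then $(M,g)$ is isometric to $\R^n$.
\end{thm}

The method is to keep the metric fixed and to deform only the connection. Condition (iii) makes the operator $d+d^*$ invertible on bundle-valued forms, and a contraction mapping gives a flat metric connection which differs from the Levi-Civita connection by an $L^n$ form. On the universal cover we obtain an orthonormal frame $\{e_i\}$ with $\nabla e_i\in L^n$. We then read the position vector of a large ball in this frame. The result is a map to $\R^n$ whose differential is almost orthogonal in $L^n$. Since the degree of this map is an integer, the isoperimetric inequality gives $\AVR^{(n-1)/n}\leq\AVR$, and so $\AVR=1$.

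The ingredients have the following origins. Deforming a connection of small curvature into a flat one goes back to Min-Oo and Ruh \cite{MinOoRuh,Ruh} on closed manifolds, and our frame is a global counterpart of Uhlenbeck's gauge on a ball \cite{Uhlenbeck}. Solving an elliptic equation first, and recovering integrability afterwards from the Bianchi identity, is modelled on Kuranishi \cite{Kuranishi}. The smoothing of the squared distance and its $L^2$ Hessian estimate are due to Cheeger and Colding \cite{CheegerColding}; see \cite[Section 2.3]{Xu} for a treatment close to ours. The isoperimetric inequality for maps is classical on Euclidean domains, see for example \cite{Onninen}, and a degree argument also underlies \cite{Colding1997}. We prove what we need of each of these. Apart from standard linear elliptic theory and integration theory, we quote only the facts (F1)--(F6) below.

\section{Some elliptic estimates and the proof of the gap theorem}

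Manifolds are connected. Throughout this section, $(M^n,g)$ is complete, $n\geq4$, and
\begin{equation}\label{eqn:standing}
\Ric\geq0,\qquad \theta:=\AVR(g)>0,\qquad \int_M|\Rm|^{\frac n2}\dv\leq\e\theta .
\end{equation}
The constant $\e=\e(n)$ will be restricted twice, in Lemma~\ref{lma:dirac} and in Proposition~\ref{prop:flat}. We fix $x_0\in M$, let $\rho$ be the distance from $x_0$, and write $B_r=\{\rho<r\}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(M)}$. Constants $C$ depend only on $n$ and $\theta$. The following classical facts do not involve the curvature concentration.

\begin{enumerate}
\item[(F1)] \emph{Comparison.} In the sense of distributions, $\Delta\rho\leq(n-1)/\rho$ and $\Delta\rho^2\leq2n$. Moreover $\theta\omega_nr^n\leq\Vol(B_r)\leq\omega_nr^n$, and $\theta=1$ only for $\R^n$.
\item[(F2)] \emph{Sobolev inequality.} With $A=c(n)\theta^{-1/n}$, every compactly supported Lipschitz function satisfies $\|f\|_{2n/(n-2)}\leq A\|\nabla f\|_2$. For instance, apply \cite[Theorem 1.1]{Brendle} to $|f|^{2(n-1)/(n-2)}$; the value of $c(n)$ is immaterial.
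\item[(F3)] \emph{Mean value inequality} \cite{LiSchoen}. A non-negative Lipschitz subharmonic function $f$ on $B_{2r}$ satisfies $\sup_{B_r}f\leq Cr^{-n}\int_{B_{2r}}f$.
\item[(F4)] \emph{Fundamental group} \cite{Anderson,Li}. The group $\pi_1(M)$ is finite.
\item[(F5)] \emph{Euclidean isoperimetric inequality} \cite[4.5.9]{Federer}. The total variation of $N\in L^1(\R^n)$ is at least $n\omega_n^{1/n}\|N\|_{L^{n/(n-1)}(\R^n)}$.
\item[(F6)] \emph{Weitzenb\"ock formula} \cite[Section II.8]{LawsonMichelsohn}. Let $E$ be $TM$ or $\mathfrak{so}(TM)$ with the Levi-Civita connection $\nabla$. Let $d$ be the exterior covariant derivative on $\Lambda^*T^*M\otimes E$ and let $D=d+d^*$. Then $D^2=\nabla^*\nabla+\mathcal W$, where $\mathcal W$ is an endomorphism with $|\mathcal W|\leq c(n)|\Rm|$.
\end{enumerate}

Forms are allowed to have mixed degree. The operator $D$ is elliptic and formally self-adjoint, and it exchanges odd and even forms. For a function $f$ and a form $\psi$ we have $|D(f\psi)-fD\psi|=|\nabla f||\psi|$.

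\subsection{Sobolev inequality for $D$ and its localization}

Let $\eta_r=\min\{1,(2-\rho/r)_+\}$ and $m=\frac n2-1\geq1$.

\begin{lma}\label{lma:dirac}
Let $K=2nA$. If $\e(n)$ is small, then every compactly supported Lipschitz $E$-valued form $\psi$ satisfies
\begin{enumerate}
\item[(a)] $\|\nabla\psi\|_2\leq2\|D\psi\|_2$;
\item[(b)] $\|\psi\|_q\leq K\|D\psi\|_p$ whenever $\frac{2n}{n-2}\leq q\leq2n$ and $\frac1p=\frac1q+\frac1n$.
\end{enumerate}
Moreover, for every smooth $E$-valued form $\psi$ defined near $\overline{B_{2r}}$,
\begin{equation}\label{eqn:local}
\|\eta_r^m\psi\|_n\leq2K\|\eta_r^mD\psi\|_{n/2}+Cr^{-m}\|\psi\|_{L^2(B_{2r})}.
\end{equation}
\end{lma}

\begin{proof}
Let $\sigma$ be a compactly supported Lipschitz form. By (F6), (F2) and the inequalities of H\"older and Kato,
$$\|D\sigma\|_2^2\geq\left(1-c(n)A^2\|\Rm\|_{n/2}\right)\|\nabla\sigma\|_2^2 .$$
By \eqref{eqn:standing}, $A^2\|\Rm\|_{n/2}\leq c(n)\e^{2/n}$. For small $\e(n)$ we therefore have
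\begin{equation}\label{eqn:coercive}
\|D\sigma\|_2\geq\left(1-\tfrac1{2n}\right)\|\nabla\sigma\|_2,
\end{equation}
which implies (a).

For (b), write $q=(s+1)\frac{2n}{n-2}$, so that $0\leq s\leq n-3$ and $\frac sq+\frac1p=\frac12$. The form $\sigma=|\psi|^s\psi$ satisfies, almost everywhere,
$$|D\sigma|\leq|\psi|^s|D\psi|+\tfrac s{s+1}\big|\nabla|\sigma|\big|\leq|\psi|^s|D\psi|+\left(1-\tfrac1n\right)|\nabla\sigma| .$$
The last term is absorbed by \eqref{eqn:coercive}, and (b) follows from
$$\|\psi\|_q^{s+1}=\|\sigma\|_{\frac{2n}{n-2}}\leq A\|\nabla\sigma\|_2\leq K\big\||\psi|^sD\psi\big\|_2\leq K\|\psi\|_q^s\|D\psi\|_p .$$

Since $n\geq4$, we may apply (b) to $\eta_r^m\psi$ with $q=n$. Using H\"older's inequality with $\frac2n=\frac1n(1-\frac1m)+\frac1{2m}$, we obtain
\begin{align*}
\|\eta_r^m\psi\|_n&\leq K\|\eta_r^mD\psi\|_{n/2}+Kmr^{-1}\|\eta_r^{m-1}\psi\|_{L^{n/2}(B_{2r})}\\
&\leq K\|\eta_r^mD\psi\|_{n/2}+Kmr^{-1}\|\eta_r^m\psi\|_n^{1-\frac1m}\|\psi\|_{L^2(B_{2r})}^{\frac1m}.
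\end{align*}
Young's inequality now gives \eqref{eqn:local}.
\end{proof}

\subsection{Existence of a flat connection near $\nabla$}

Flatness is an overdetermined condition on a connection $1$-form. It becomes an elliptic equation once we add a gauge term and let the unknown have components in all odd degrees. The extra components are discarded at the end.

\begin{prop}\label{prop:flat}
If $\e(n)$ is small, there is a smooth $\mathfrak{so}(TM)$-valued $1$-form $\alpha\in L^n$ such that the metric connection $\nabla+\alpha$ on $TM$ is flat.
\end{prop}

\begin{proof}
All forms in this proof take values in $\mathfrak{so}(TM)$. Let $\Omega$ be the curvature form of $\nabla$ and let $[\cdot,\cdot]$ be the usual graded bracket, so that $d^2=[\Omega,\cdot]$ and $d\Omega=0$. Let $\ad_a^*$ be the pointwise adjoint of $\ad_a=[a,\cdot]$. Fix $C_0(n)$ so that $\ad_a$, and hence $\ad^*_a$, has norm at most $\frac13C_0|a|$. We look for an odd form $a$ with
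\begin{equation}\label{eqn:main}
Da+\Omega+Q(a,a)=0,\qquad\text{where } Q(a,b)=\tfrac12[a,b]+\ad_a^*b .
\end{equation}
Note that $|Q(a,b)|\leq C_0|a||b|$.

\medskip
\noindent\emph{Step 1: existence.} Let $\phi$ be a smooth compactly supported even form. By Lemma~\ref{lma:dirac}(b) with $p=2$, the functional $D\psi\mapsto\int_M\langle\phi,\psi\rangle$ is well defined and $L^2$-bounded on $\{D\psi:\psi\in C_c^\infty\text{ even}\}$. Let $G\phi$ be its Riesz representative in the $L^2$ closure of this space. Then $G\phi$ is an odd form with $DG\phi=\phi$, and so it is smooth. Letting $r\to+\infty$ in \eqref{eqn:local} gives
$$\|G\phi\|_n\leq2K\|\phi\|_{n/2}.$$
By density, the linear map $G$ extends to all even $\phi\in L^{n/2}$, with the same bound and with $DG\phi=\phi$ in the sense of distributions.

Put $\lambda=4K\|\Omega\|_{n/2}$. Since $K\lambda\leq c(n)\e^{2/n}$, we may assume $8C_0K\lambda\leq1$. For odd $a,b$ with $\|a\|_n,\|b\|_n\leq\lambda$, the map $T(a)=-G(\Omega+Q(a,a))$ then satisfies
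$$\|T(a)\|_n\leq\tfrac12\lambda+2KC_0\lambda^2\leq\lambda,\qquad\|T(a)-T(b)\|_n\leq\tfrac12\|a-b\|_n .$$
Hence the iterates $a_k=T^k(0)$ converge in $L^n$ to a weak solution $a$ of \eqref{eqn:main} with $\|a\|_n\leq\lambda$.

\medskip
\noindent\emph{Step 2: smoothness.} Each $a_k$ is smooth, by induction and ellipticity. For a function $\chi\in C_c^\infty(M)$, Lemma~\ref{lma:dirac}(b) with $q=2n$ gives
$$\|\chi a_{k+1}\|_{2n}\leq K\|\chi\Omega\|_{2n/3}+K\lambda\|\nabla\chi\|_{2n}+KC_0\lambda\|\chi a_k\|_{2n}.$$
As $KC_0\lambda<1$, these norms stay bounded, so $a\in L^{2n}_{loc}$. Now \eqref{eqn:main} and interior regularity give $a\in W^{1,n}_{loc}\subset L^q_{loc}$ for all $q<\infty$, and then inductively $a\in W^{j,q}_{loc}$ for all $j$ and all $q<\infty$. Thus $a$ is smooth.

\medskip
\noindent\emph{Step 3: flatness.} Set $d_a=d+\ad_a$ and $F=\Omega+da+\frac12[a,a]$. Because $a$ is odd, we have $d[a,\psi]=[da,\psi]-[a,d\psi]$, $\ad_a^2=\frac12\ad_{[a,a]}$ and $[a,[a,a]]=0$. Exactly as for a connection form, these identities give
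$$d_a^2=\ad_F,\qquad d_aF=0 .$$
Equation \eqref{eqn:main} says that $F=-d_a^*a$, and hence $d_a^*F=-(d_a^2)^*a=-\ad_F^*a$. Therefore
\begin{equation}\label{eqn:DF}
|DF|=\left|\ad_aF+\ad_a^*F+\ad_F^*a\right|\leq C_0|a||F| .
\end{equation}
We also have $|F|=|d_a^*a|\leq C(|\nabla a|+|a|^2)$. Apply Lemma~\ref{lma:dirac}(a) to $\eta_{2r}a$, and then use \eqref{eqn:main}, H\"older's inequality and (F1), to get
$$\|F\|_{L^2(B_{2r})}\leq C\left\||\Omega|+|a|^2+r^{-1}|a|\right\|_{L^2(B_{4r})}\leq Cr^{\frac n2-2}.$$
Inserting this and \eqref{eqn:DF} into \eqref{eqn:local} yields
$$\|\eta_r^mF\|_n\leq2KC_0\lambda\|\eta_r^mF\|_n+Cr^{-1}\leq\tfrac14\|\eta_r^mF\|_n+Cr^{-1}.$$
Letting $r\to+\infty$, we find $F=0$. Let $\alpha$ be the degree one part of $a$. The degree two part of $F$ is $\Omega+d\alpha+\frac12[\alpha,\alpha]$, which is the curvature of $\nabla+\alpha$.
\end{proof}

\subsection{Smoothing of the squared distance}

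Next, we construct a substitute $\nabla u$ for the position vector on large balls. Conditions \eqref{eqn:standing} are scaling invariant, so Lemma~\ref{lma:dirac} holds with the same constants for all the metrics $g_R=R^{-2}g$. In the following proposition and its proof, $\rho$, $B_r$ and all norms refer to $g_R$, and limits are taken as $R\to+\infty$. In particular,
\begin{equation}\label{eqn:volume}
\Vol(B_r)\to\theta\omega_nr^n\quad\text{for every }r>0 .
\end{equation}

\begin{prop}\label{prop:position}
For large $R$, there are smooth functions $u=u_R$ on $B_3$ such that
\begin{enumerate}
\item[(a)] the functions $\mathbf 1_{B_3}|\nabla u|$ are uniformly bounded and tend to $0$ at each point of $M$;
\item[(b)] $h:=\nabla^2u-g_R$ satisfies $\|h\|_{L^n(B_1)}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f=\rho^2/2$. By (F1), $\mu=n-\Delta f$ is a non-negative measure. Fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $[0,8]$ and $\zeta=0$ on $[9,+\infty)$. By \eqref{eqn:volume},
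$$\mu(B_8)\leq\int_M\left(n\zeta(\rho)+\rho\zeta'(\rho)\right)\dv\to\theta n\omega_n\int_0^\infty(r^n\zeta)'\,dr=0 .$$

Solve $\Delta u=n$ on $B_8$ with $w:=f-u\in W_0^{1,2}(B_8)$. Then $-\Delta w=\mu$, so $w\geq0$. To bound $w$ from above, let $\bar\rho$ be the distance from a point of $\{\rho=9\}$ and let $L=17^{n+2}$. On $B_8$ we have $1\leq\bar\rho\leq17$, and (F1) gives $\Delta\bar\rho^{-n}\geq2n\bar\rho^{-n-2}$. Thus $L\bar\rho^{-n}-u$ is subharmonic, and it is at most $L$ by the weak maximum principle. Hence $0\leq w\leq L+32$. Testing $-\Delta w=\mu$ against compactly supported approximations of $w$ with the same bounds, we get
$$\int_{B_8}|\nabla w|^2\dv\leq(L+32)\,\mu(B_8)\to0 .$$
By (F2) and $|\nabla f|^2=2f$, it follows that
$$P:=\tfrac12|\nabla u|^2-u=w-\langle\nabla f,\nabla w\rangle+\tfrac12|\nabla w|^2\quad\text{satisfies}\quad\|P\|_{L^1(B_8)}\to0 .$$

Bochner's formula gives $\Delta P\geq|\nabla^2u|^2-n=|h|^2$. So $P_+$ is subharmonic, and $\tau:=\sup_{B_3}P_+\to0$ by (F3). On $B_3$ we have $|\nabla u|^2\leq2u+2\tau\leq\rho^2+2\tau$. This proves (a), since $\rho=R^{-1}d_g(x_0,\cdot)$.

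The function $\xi=\zeta(4\rho)$ equals $1$ on $B_2$, has compact support in $B_3$, and satisfies $\Delta\xi\geq-C$ by (F1). Since $\tau-P\geq0$ on $B_3$,
$$\int_{B_2}|h|^2\dv\leq-\int_{B_3}\xi\,\Delta(\tau-P)\dv\leq C\int_{B_3}(\tau-P)\dv\to0 .$$

Finally, regard $h=d(\nabla u)-\mathrm{Id}$ as a $TM$-valued $1$-form. As $\mathrm{Id}$ is parallel and $\Delta u$ is constant, $dh=\Omega\,\nabla u$ and $d^*h=-\Ric(\nabla u)$. So \eqref{eqn:local} with $r=1$ gives
$$\|h\|_{L^n(B_1)}\leq C\big\||\Rm||\nabla u|\big\|_{L^{n/2}(B_2)}+C\|h\|_{L^2(B_2)} .$$
The measure $|\Rm|^{n/2}\dv$ is finite and independent of $R$. Hence the first term on the right tends to $0$ by (a) and dominated convergence, and (b) follows.
\end{proof}

\subsection{Integrality of the degree}

The last ingredient is an isoperimetric inequality for maps into $\R^n$, which uses no curvature assumption. We write $|d\Phi|_{op}$ for the operator norm of the differential of $\Phi$.

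\begin{lma}\label{lma:degree}
If $M$ is oriented and $\Phi:B_2\to\R^n$ is smooth, then
\begin{equation}\label{eqn:iso}
n\omega_n^{\frac1n}\int_0^1\left|\int_{B_r}\det d\Phi\dv\right|^{\frac{n-1}n}dr\leq\int_{B_1}|d\Phi|_{op}^{n-1}\dv .
\end{equation}
\end{lma}

\begin{proof}
The function $I(r)=\int_{B_r}|d\Phi|_{op}^{n-1}\dv$ is non-decreasing. Fix $r\in(0,1)$ at which it is differentiable. By the area formula,
$$N(y)=\sum_{x\in B_r\cap\Phi^{-1}(y)}\operatorname{sign}\det d\Phi(x)$$
defines an integer-valued function in $L^1(\R^n)$, and $\int_{\R^n}N\gamma=\int_{B_r}\Phi^*\gamma$ for every smooth $n$-form $\gamma$.

Let $Y$ be a smooth compactly supported vector field on $\R^n$ with $|Y|\leq1$. The form $\beta=\Phi^*(\iota_Y\,dy^1\wedge\dots\wedge dy^n)$ satisfies $|\beta|\leq|d\Phi|_{op}^{n-1}$. With $\chi_t=\min\{1,(r-\rho)_+/t\}$, Stokes' theorem gives
$$\int_{\R^n}N\operatorname{div}Y\,dy=\lim_{t\to0^+}\int_M\chi_t\,d\beta=-\lim_{t\to0^+}\int_Md\chi_t\wedge\beta\leq I'(r).$$
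So the total variation of $N$ is at most $I'(r)$. Since $N$ is integer-valued, $|N|\leq|N|^{n/(n-1)}$, and (F5) implies
$$n\omega_n^{\frac1n}\left|\int_{B_r}\det d\Phi\dv\right|^{\frac{n-1}n}\leq n\omega_n^{\frac1n}\left(\int_{\R^n}|N|^{\frac n{n-1}}\,dy\right)^{\frac{n-1}n}\leq I'(r).$$
Integrating over $r\in(0,1)$ proves \eqref{eqn:iso}.
\end{proof}

We can now put the three pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Conditions (i)--(iii) imply \eqref{eqn:standing}. By (F4), the universal cover of $M$ has finite degree. Passing to it multiplies both $\theta$ and $\int|\Rm|^{n/2}\dv$ by this degree, so \eqref{eqn:standing} is preserved. If the cover is $\R^n$, then the finite deck group fixes the barycenter of an orbit and is therefore trivial. We may thus assume that $M$ is simply connected.

The flat connection $\nabla+\alpha$ of Proposition~\ref{prop:flat} then has a global parallel orthonormal frame $\bar e_1,\dots,\bar e_n$, and $\nabla\bar e_i=-\alpha\bar e_i\in L^n$. We orient $M$ by this frame and work with $g_R=R^{-2}g$ from now on. The frame $e_i=R\bar e_i$ is $g_R$-orthonormal, and the finite measures $|\nabla e_i|^n\dv$ do not depend on $R$. With $u$ and $h$ from Proposition~\ref{prop:position}, define
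$$\Phi=\big(\langle\nabla u,e_1\rangle,\dots,\langle\nabla u,e_n\rangle\big):B_3\to\R^n .$$
Its differential is given by
$$d\Phi^i(e_j)=\delta_{ij}+h(e_i,e_j)+\langle\nabla u,\nabla_{e_j}e_i\rangle .$$
As $R\to+\infty$, the $L^n(B_1)$ norm of the second term tends to $0$ by Proposition~\ref{prop:position}(b). So does that of the third, by Proposition~\ref{prop:position}(a) and dominated convergence. Since $\Vol(B_1)\leq\omega_n$, it follows that
$$\int_{B_1}\Big(|\det d\Phi-1|+\big||d\Phi|_{op}^{n-1}-1\big|\Big)\dv\to0 .$$
Apply Lemma~\ref{lma:degree} on $(M,g_R)$ and let $R\to+\infty$. By \eqref{eqn:volume} and Fatou's lemma,
$$\omega_n\theta^{\frac{n-1}n}=n\omega_n^{\frac1n}\int_0^1\left(\theta\omega_nr^n\right)^{\frac{n-1}n}dr\leq\omega_n\theta .$$
As $\theta>0$, this forces $\theta\geq1$. By (F1), $(M,g)$ is isometric to $\R^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} Anderson, M. T., {\sl On the topology of complete manifolds of non-negative Ricci curvature}. Topology 29 (1990), no. 1, 41--55.

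\bibitem{Brendle} Brendle, S., {\sl Sobolev inequalities in manifolds with nonnegative curvature}. Comm. Pure Appl. Math. 76 (2023), no. 9, 2192--2218.

\bibitem{ChanHuangLee} Chan, P.-Y.; Huang, S.; Lee, M.-C., {\sl Manifolds with small curvature concentration}. arXiv:2207.07495.

\bibitem{ChanLee} Chan, P.-Y.; Lee, M.-C., {\sl Gap Theorem on manifolds with small curvature concentration}. arXiv:2312.07845.

\bibitem{Cheeger2003} Cheeger, J., {\sl Integral bounds on curvature, elliptic estimates and rectifiability of singular sets}. Geom. Funct. Anal. 13 (2003), no. 1, 20--72.

\bibitem{CheegerColding} Cheeger, J.; Colding, T. H., {\sl Lower bounds on Ricci curvature and the almost rigidity of warped products}. Ann. of Math. (2) 144 (1996), no. 1, 189--237.

\bibitem{Colding1997} Colding, T. H., {\sl Ricci curvature and volume convergence}. Ann. of Math. (2) 145 (1997), no. 3, 477--501.

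\bibitem{Federer} Federer, H., {\sl Geometric measure theory}. Springer-Verlag, New York, 1969.

\bibitem{Kuranishi} Kuranishi, M., {\sl New proof for the existence of locally complete families of complex structures}. Proc. Conf. Complex Analysis (Minneapolis, 1964), 142--154, Springer, Berlin, 1965.

\bibitem{LawsonMichelsohn} Lawson, H. B.; Michelsohn, M.-L., {\sl Spin geometry}. Princeton University Press, 1989.

\bibitem{LeeLee} Lee, M.-C.; Lee, T.-K., {\sl Local mollification of metrics with small curvature concentration}. arXiv:2510.12673.

\bibitem{Li} Li, P., {\sl Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature}. Ann. of Math. (2) 124 (1986), no. 1, 1--21.

\bibitem{LiSchoen} Li, P.; Schoen, R., {\sl $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}. Acta Math. 153 (1984), 279--301.

\bibitem{Martens} Martens, A., {\sl Sharpening a gap theorem: nonnegative Ricci and small curvature concentration}. arXiv:2407.04786.

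\bibitem{MinOoRuh} Min-Oo; Ruh, E. A., {\sl Comparison theorems for compact symmetric spaces}. Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), no. 3, 335--353.

\bibitem{Onninen} Onninen, J., {\sl A note on the isoperimetric inequality}. Proc. Amer. Math. Soc. 131 (2003), no. 12, 3821--3825.

\bibitem{Ruh} Ruh, E. A., {\sl Almost flat manifolds}. J. Differential Geom. 17 (1982), no. 1, 1--14.

\bibitem{Uhlenbeck} Uhlenbeck, K. K., {\sl Connections with $L^p$ bounds on curvature}. Comm. Math. Phys. 83 (1982), no. 1, 31--42.

\bibitem{Xu} Xu, G., {\sl Integral of scalar curvature under volume non-collapse}. arXiv:2612.20365.

\end{thebibliography}

\end{document}
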